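\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\imb}{imb}
\DeclareMathOperator{\type}{type}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
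\newcommand{\cB}{\mathcal{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}

\title{When $2c$ colours are not enough for $c$-strong colourings of $t$-intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A colouring of a hypergraph is $c$-strong if each edge $e$ receives at least $\min\{c,\abs{e}\}$ colours. Blais, Weinstein and Yoshida asked whether $2c-1$ colours always suffice for $(c-1)$-intersecting hypergraphs, and whether $2c-2$ always suffice for $c$-intersecting ones. We answer both questions negatively: $(2+\Omega(1))c$ colours can be necessary. More generally, for large $c$ and $2c\leq t\leq 2^c/c^4$, we show that the number of colours needed for $t$-intersecting hypergraphs is $2c-2+\Theta(\ceil{c^2/t})$. It is exactly $2c-1$ when $9c^2\leq t\leq 2^c/c^4$.
\end{abstract}

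\section{Introduction}

Hypergraphs whose edges pairwise overlap are easy to colour. Erd\H{o}s and Lov\'asz~\cite{EL} observed that if any two edges meet, then three colours are enough to leave no edge of size at least two monochromatic. If any two edges share two vertices, then two colours are enough. Motivated by property testing, Blais, Weinstein and Yoshida~\cite{BWY} asked what becomes of these facts when edges must receive many colours.

A vertex-colouring of a hypergraph is \emph{$c$-strong} if each edge $e$ receives at least $\min\{c,\abs{e}\}$ colours, and a hypergraph is \emph{$t$-intersecting} if any two edges have at least $t$ common vertices. Let $\chi(t,c)$ be the least $k$ such that every finite $t$-intersecting hypergraph has a $c$-strong colouring with $k$ colours. This quantity is non-increasing in $t$. It was shown in~\cite{BWY} to be infinite for $t\leq c-2$ and finite for $t\geq c$, and Hendrey, Illingworth, Kam\v{c}ev and Tan~\cite{HIKT} proved that it is also finite for $t=c-1$.

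What remains is to find its value. The known lower bounds come from complete uniform hypergraphs whose edges contain more than half of the vertices: if there are too few colours, then the $c-1$ largest colour classes cover an edge. This gives $\chi(c-1,c)\geq 2c-1$, and $\chi(t,c)\geq 2c-2$ for every $t$. Blais, Weinstein and Yoshida asked whether these bounds are tight.

\begin{problem}[\cite{BWY}]\label{prob:BWY}
Is it true, for every $c>2$, that \textup{(a)} $\chi(c-1,c)=2c-1$, and \textup{(b)} $\chi(c,c)=2c-2$?
\end{problem}

Together, these two statements would determine $\chi(t,c)$ for all $t$ and $c$. Both hold when $c=2$, and Colucci and Gy\'arf\'as~\cite{CG} proved (a) for $c=3$. The first question is raised again in~\cite{CG} and~\cite{HIKT}, and to our knowledge the lower bounds above have not been improved for any $t$ and $c$. We show that both statements are false, even asymptotically.

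\begin{theorem}\label{thm:linear}
There is a constant $\delta>0$ such that, for all sufficiently large $c$,
\[
\chi(c-1,c)\geq\chi(c,c)\geq(2+\delta)c.
\]
\end{theorem}

One might hope to rescue Problem~\ref{prob:BWY} by asking for larger intersections. Our main theorem, which contains Theorem~\ref{thm:linear} as the case $t=c$, shows how much larger they would have to be. No constant number of extra colours is enough until $t$ is quadratic in $c$, and $2c-2$ colours are not enough until $t$ is exponential in $c$.

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ such that, for all sufficiently large $c$ and all integers $t$ with $c-1\leq t\leq 2^c/c^4$,
\[
\chi(t,c)\geq 2c-2+\ceil[\bigg]{\frac{\varepsilon c^2}{t}}.
\]
\end{theorem}

For $t\geq 2c$ this is best possible apart from the value of $\varepsilon$, because a uniformly random colouring gives $\chi(t,c)\leq 2c-2+\ceil{9c^2/t}$ (Theorem~\ref{thm:upper}). We claim no novelty for this upper bound. It is the argument of~\cite{BWY} combined with an estimate of Frankl~\cite{Frankl}. Random colourings for this problem were also studied by Alon~\cite{Alon}, and we believe that the sufficiency of $2c-1$ colours for $t$ at least quadratic in $c$ is due to him. Combining the two bounds gives the second-order term of $\chi(t,c)$ up to a constant factor, and the exact value over most of the range.

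\begin{corollary}\label{cor:tight}
For all sufficiently large $c$ and $2c\leq t\leq 2^c/c^4$,
\[
\chi(t,c)=2c-2+\Theta\bigl(\ceil{c^2/t}\bigr),
\]
where the implied constants are absolute. If moreover $t\geq 9c^2$, then $\chi(t,c)=2c-1$.
\end{corollary}

Our hypergraphs come from perturbing the majority rule by a sparse random polynomial of odd degree. Their analysis uses two known tools. One is a lower bound on the maximum of a low-degree polynomial, from work of Dinur, Friedgut, Kindler and O'Donnell~\cite{DFKO} and of Barak et al.~\cite{Barak}. The other is a small-ball inequality of Lata{\l}a, Mankiewicz, Oleszkiewicz and Tomczak-Jaegermann~\cite{LMOT}. We have not tried to optimise $\varepsilon$, and the value we obtain is tiny.

Section~\ref{sec:setup} describes the construction and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The upper bound and Corollary~\ref{cor:tight} are in Section~\ref{sec:upper}. Section~\ref{sec:open} lists what we leave open, including the behaviour of $\chi(t,c)$ for $t>2^c/c^4$.

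\section{Proof outline and definitions}\label{sec:setup}

We write $s=c-1$ throughout, so that the conjectured number of colours in Problem~\ref{prob:BWY}(b) is $2s$. The vertex set is $V=[n]$. Parts of a partition are labelled and may be empty. Given a partition $A_1,\dots,A_k$ of $V$ and $S\subseteq[k]$, we write $A_S=\bigcup_{i\in S}A_i$. Our aim is a $t$-intersecting hypergraph such that, in every partition into somewhat more than $2s$ parts, some $s$ of the parts cover an edge. The edges will be the sets which beat their complements by a wide margin, as measured by a function of the following kind.

\begin{definition}
A \emph{score} on $V$ is a function $\varphi\colon 2^V\to\bR$ such that, for all $X\subseteq V$ and $v\in V$,
\begin{itemize}
\item $\varphi(V\setminus X)=-\varphi(X)$;
\item $0\leq\varphi(X\cup\{v\})-\varphi(X)\leq 1$.
\end{itemize}
Its \emph{$s$-imbalance} is
\[
\imb_s(\varphi)=\min_{A_1,\dots,A_{2s}}\ \max_{S\subseteq[2s],\,\abs{S}=s}\varphi(A_S),
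\]
where the minimum is over all partitions of $V$ into $2s$ parts.
\end{definition}

The imbalance is a form of discrepancy for non-additive set functions. Upper bounds for related notions are studied in~\cite{DF,HMMS}, whereas we need lower bounds. The sets of score at least $t/2$ form a $t$-intersecting hypergraph, so a score with imbalance at least $t/2$ defeats $2s$ colours. Each further colour costs at most $n/(2s)$ of the imbalance (Lemma~\ref{lem:reduction}).

The old examples correspond to the majority score $\abs{X}-n/2$. An equitable partition shows that its imbalance is at most $s/2$, however large $n$ is. We therefore add a term that equitable partitions cannot control. Identify $X\subseteq V$ with the vector $x\in\{\pm1\}^V$ having $x_v=1$ exactly when $v\in X$. For a tuple $I=(v_1,\dots,v_d)\in V^d$, in which repeated entries are allowed, write $x^I=x_{v_1}\cdots x_{v_d}$. For a set of indices $T$ we similarly write $\sigma^T=\prod_{i\in T}\sigma_i$.

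\begin{definition}
A list of tuples $I_1,\dots,I_m\in V^d$ is \emph{$D$-sparse} if each vertex occupies at most $D$ of the $md$ positions. Given such a list with $d$ odd, and signs $\xi_1,\dots,\xi_m\in\{\pm1\}$, the associated \emph{perturbed majority} is
\begin{equation}\label{eq:phi}
\varphi(X)=\frac14\Bigl(\sum_{v\in V}x_v+\frac1D\sum_{j=1}^m\xi_jx^{I_j}\Bigr).
\end{equation}
\end{definition}

\begin{remark}\label{rmk:score}
A perturbed majority is a score. Indeed, it changes sign under complementation because $d$ is odd. Adding a new vertex to $X$ increases the first term in the bracket by $2$ and changes the second by at most $2$. Also $md\leq Dn$, so
\begin{equation}\label{eq:big}
\varphi(X)\geq\tfrac14\bigl(2\abs{X}-n-n/d\bigr).
\end{equation}
\end{remark}

Inequality~\eqref{eq:big} deals with partitions that are far from equitable. For the others, we regard $\varphi(A_S)$ as a polynomial in signs $\sigma_i$ that record which parts are selected. The next definition keeps track of its monomials.

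\begin{definition}
Given a map $\kappa\colon V\to[q]$, the \emph{type} of a tuple $I$ is the set $\type(I)$ of those $i\in[q]$ for which an odd number of the entries of $I$ lie in the fibre $\kappa^{-1}(i)$.
\end{definition}

\begin{remark}\label{rmk:type}
If $\eta\in\{\pm1\}^V$, $\sigma\in\{\pm1\}^q$ and $x_v=\eta_v\sigma_{\kappa(v)}$ for all $v$, then $x^I=\eta^I\sigma^{\type(I)}$.
\end{remark}

The monomials coming from two tuples can cancel only if the tuples have the same type. We take $d=5$ and choose $O(n)$ random tuples. As long as $n\leq s^4$, there are too few partitions for any of them to create many coincidences of types (Lemma~\ref{lem:tuples}). We are left with a polynomial in $s$ signs having at least $n$ well-spread monomials, and any such polynomial takes a value of order at least $\sqrt{ns}$ (Lemma~\ref{lem:poly}). So the imbalance is $\Omega(\sqrt{ns})$. Choosing $n$ of order $t^2/s$, we can afford about $st/n$ extra colours, which is of order $s^2/t$. For $t>s^2$ we only need to defeat $2s$ colours, and we do this by taking $d$ large enough that exponentially many types are available (Lemma~\ref{lem:exp}).

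\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin by turning scores into hypergraphs.

\begin{lemma}[From scores to hypergraphs]\label{lem:reduction}
Let $s\geq1$, $r\geq0$ and $t\geq s+1$ be integers. If some score $\varphi$ on $n$ vertices satisfies
\[
\imb_s(\varphi)\geq\frac t2+\frac{rn}{2s},
\]
then $\chi(t,s+1)\geq 2s+r+1$.
\end{lemma}

\begin{proof}
Let $\cH$ be the hypergraph on $V$ whose edges are the sets $X$ with $\varphi(X)\geq t/2$. For any edges $X$ and $Y$,
\[
\varphi(X)-\abs{X\cap Y}\leq\varphi(X\setminus Y)\leq\varphi(V\setminus Y)=-\varphi(Y),
\]
so $\abs{X\cap Y}\geq t$. Thus $\cH$ is $t$-intersecting. Taking $Y=X$ shows that every edge has at least $s+1$ vertices.

Consider a colouring with classes $B_1,\dots,B_{2s+r}$, listed in non-increasing order of size. The union $Z$ of the last $r$ classes has at most $rn/(2s)$ vertices. Put $A_1=B_1\cup Z$ and $A_i=B_i$ for $2\leq i\leq 2s$. There is an $s$-set $S\subseteq[2s]$ with $\varphi(A_S)\geq\imb_s(\varphi)$, and so
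\[
\varphi(A_S\setminus Z)\geq\imb_s(\varphi)-\abs{Z}\geq t/2.
\]
Hence $A_S\setminus Z$ is an edge. It receives at most $s$ colours, so the colouring is not $(s+1)$-strong.
\end{proof}

The next lemma is a variant of results in~\cite{DFKO,Barak}, and our proof follows their method. We use two standard inequalities for real polynomials of degree at most $d$. Bonami's lemma~\cite[Chapter~9]{OD} says that $\bE\,g^4\leq 9^d(\bE\,g^2)^2$ if $g$ is multilinear and its variables are independent uniform signs. Bernstein's inequality~\cite[Chapter~5]{BE} gives $\abs{q'(0)}\leq d\max_{[-1,1]}\abs{q}$ if $q$ has one variable.

\begin{lemma}[Large values of polynomials]\label{lem:poly}
Let $P(\sigma)=\sum_{T\subseteq[s]}p_T\sigma^T$ be a real polynomial of degree at most $d$, where $d\geq1$. Let $\cT$ be a family of $d$-element subsets of $[s]$ such that $\abs{p_T}\geq1$ for all $T\in\cT$, and each $i\in[s]$ lies in at most $\Delta$ members of $\cT$. Then
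\[
\max_{\sigma\in\{\pm1\}^s}\abs{P(\sigma)}\geq 6^{-d}\,\frac{\abs{\cT}}{\sqrt\Delta}.
\]
\end{lemma}

\begin{proof}
A uniformly random subset of $[s]$ meets a given $d$-set in exactly one element with probability $d2^{-d}$. So we can fix $R\subseteq[s]$ such that at least $d2^{-d}\abs{\cT}$ members of $\cT$ meet $R$ in exactly one element. For $i\in R$, let $n_i\leq\Delta$ be the number of $T\in\cT$ with $T\cap R=\{i\}$, and define
\[
g_i(z)=\sum_{T\subseteq[s]\colon T\cap R=\{i\}}p_T\,z^{T\setminus\{i\}}\qquad\text{for }z\in\{\pm1\}^{[s]\setminus R}.
\]
Choose $z$ uniformly at random. By Parseval's identity, $\bE\,g_i^2\geq n_i$. By H\"older's inequality and Bonami's lemma,
\[
(\bE\,g_i^2)^3\leq(\bE\abs{g_i})^2\,\bE\,g_i^4\leq 9^d(\bE\abs{g_i})^2(\bE\,g_i^2)^2.
\]
Hence $\bE\abs{g_i}\geq3^{-d}\sqrt{n_i}\geq3^{-d}n_i/\sqrt\Delta$. Summing over $i$, we can fix $z$ with
\[
\sum_{i\in R}\abs{g_i(z)}\geq d\,6^{-d}\abs{\cT}/\sqrt\Delta.
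\]

Let $q(u)$ be the value of $P$ when $\sigma_i=u\cdot\operatorname{sgn}g_i(z)$ for $i\in R$ and $\sigma_i=z_i$ for $i\notin R$. Then $q$ has degree at most $d$ and $q'(0)=\sum_{i\in R}\abs{g_i(z)}$. Since $P$ is multilinear, the maximum of $\abs{P}$ over $[-1,1]^s$ is attained on $\{\pm1\}^s$, and this maximum bounds $\abs{q}$ on $[-1,1]$. The result now follows from Bernstein's inequality.
\end{proof}

We now find tuples to which Lemma~\ref{lem:poly} can be applied whatever the partition. Given $\kappa\colon[n]\to[s]$, call an index $i$ and its fibre \emph{light} if $\abs{\kappa^{-1}(i)}\leq2n/s$, and \emph{heavy} otherwise.

\begin{lemma}[Finding tuples with unique types]\label{lem:tuples}
There is an absolute constant $D\geq1$ such that, for all sufficiently large $s$ and all $n$ with $s\leq n\leq s^4$, some $D$-sparse list of $5$-tuples from $[n]$ has the following property. For every $\kappa\colon[n]\to[s]$ whose light fibres cover at least $n/3$ vertices, there are at least $n$ five-element sets of light indices that are each the type of exactly one tuple in the list.
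\end{lemma}

\begin{proof}
Let $m=3000n$ and $D=4\cdot15000^2$. Choose $I_1,\dots,I_m\in[n]^5$ independently and uniformly at random, and let $\deg(v)$ be the number of positions occupied by $v$. Given $\kappa$, call a tuple \emph{light} if all its entries lie in light fibres. Call a light tuple \emph{spoilt} if two of its entries lie in the same fibre, or if it has the same type as an earlier tuple. We claim that, with positive probability, the following all hold:
\begin{enumerate}
\item[(1)] every $U\subseteq[n]$ with $\abs{U}\geq n/3$ contains all the entries of at least $6n$ tuples;
\item[(2)] for every $\kappa\colon[n]\to[s]$, fewer than $2n$ tuples are spoilt;
\item[(3)] $\sum_v\deg(v)^2\leq Dn$.
\end{enumerate}

For a fixed $U$, the count in (1) is binomial with mean at least $m/3^5>12n$. By the Chernoff bound it is less than $6n$ with probability at most $e^{-3n/2}$. So (1) fails with probability at most $2^ne^{-3n/2}$, which tends to $0$ as $s\to\infty$.

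For (2), fix $\kappa$ and condition on $I_1,\dots,I_{j-1}$. Two given entries of $I_j$ lie in a common light fibre with probability at most $2/s$. The type of $I_j$ is a given set of five light indices with probability at most $5!(2/s)^5$. As $m\leq3000s^4$, the probability that $I_j$ is spoilt is therefore at most
\[
\binom52\frac2s+m\cdot5!\Bigl(\frac2s\Bigr)^5\leq\frac Bs
\]
for an absolute constant $B$. Taking a union bound over $\kappa$ and over sets of $2n$ tuples, (2) fails with probability at most
\[
s^n\binom m{2n}\Bigl(\frac Bs\Bigr)^{2n}\leq\Bigl(\frac{(1500eB)^2}{s}\Bigr)^n,
\]
which also tends to $0$.

Finally, $\deg(v)$ is binomial with mean $15000$, so $\bE\deg(v)^2\leq D/2$. By Markov's inequality, (3) holds with probability at least $1/2$. This proves the claim.

Fix tuples satisfying (1)--(3), and delete every tuple that contains a vertex $v$ with $\deg(v)>D$. The remaining list is $D$-sparse. By (3), the number of deleted tuples is at most
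\[
\sum_{v\colon\deg(v)>D}\deg(v)\leq\frac1D\sum_v\deg(v)^2\leq n.
\]

Now let $\kappa$ be as in the statement. By (1) and (2), the original list contains at least $4n$ light tuples that are not spoilt. Their types are distinct five-element sets of light indices. Any other tuple with one of these types is light and comes later than the unspoilt tuple of that type, so it is spoilt. By (2), at least $2n$ of these types therefore occur exactly once in the original list. At least $n$ of them survive the deletion.
\end{proof}

Together, the last two lemmas give our first family of scores.

\begin{lemma}[Scores with imbalance $\sqrt{ns}$]\label{lem:sqrt}
There is a constant $a\in(0,1)$ such that, for all sufficiently large $s$ and all $n$ with $s\leq n\leq s^4$, some score $\varphi$ on $n$ vertices has $\imb_s(\varphi)\geq a\sqrt{ns}$.
\end{lemma}

\begin{proof}
Take $D$ and the list $(I_j)$ from Lemma~\ref{lem:tuples}, and let $\varphi$ be the associated perturbed majority with all signs $\xi_j=1$. Set $a=6^{-5}/(4D\sqrt{2D})$, which is less than $1/30$. Given a partition $A_1,\dots,A_{2s}$, we pair up its parts by setting $\kappa(v)=i$ for $v\in A_{2i-1}\cup A_{2i}$.

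Suppose first that the heavy fibres cover more than $2n/3$ vertices. There are fewer than $s/2$ heavy fibres, so together they consist of fewer than $s$ parts. Thus some $s$-set $S$ has $\abs{A_S}>2n/3$, and~\eqref{eq:big} gives
\[
\varphi(A_S)\geq\frac14\Bigl(\frac n3-\frac n5\Bigr)=\frac n{30}\geq a\sqrt{ns}.
\]

Otherwise the light fibres cover at least $n/3$ vertices. Let $\cT$ be the family of at least $n$ five-element sets given by Lemma~\ref{lem:tuples}. The members of $\cT$ containing an index $i$ come from distinct tuples with an entry in $\kappa^{-1}(i)$, and only light indices occur. So each index lies in at most $\Delta=2Dn/s$ members of $\cT$.

For $\sigma\in\{\pm1\}^s$, let $X_\sigma$ be the union of the following $s$ parts: for each $i$, take $A_{2i-1}$ if $\sigma_i=1$ and $A_{2i}$ if $\sigma_i=-1$. The sign vector of $X_\sigma$ is given by $x_v=\eta_v\sigma_{\kappa(v)}$, where $\eta_v=1$ on the odd-numbered parts and $\eta_v=-1$ on the even-numbered parts. By Remark~\ref{rmk:type},
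\[
P(\sigma)\coloneqq4D\varphi(X_\sigma)=D\sum_v\eta_v\sigma_{\kappa(v)}+\sum_j\eta^{I_j}\sigma^{\type(I_j)}.
\]
This is a multilinear polynomial of degree at most $5$, and the coefficient of $\sigma^T$ is $\pm1$ for each $T\in\cT$. By Lemma~\ref{lem:poly}, some $\sigma$ satisfies
\[
\abs{P(\sigma)}\geq6^{-5}n/\sqrt\Delta=4Da\sqrt{ns}.
\]
Since $P(-\sigma)=-P(\sigma)$, one of $X_\sigma$ and $X_{-\sigma}$ has score at least $a\sqrt{ns}$.
\end{proof}

For exponentially large $t$ we use tuples of growing length, together with random signs. The role of Lemma~\ref{lem:poly} is taken by the following inequality from~\cite{LMOT}, in the form given by Rudelson and Vershynin~\cite[Corollary~2.4]{RV}. There is an absolute constant $\gamma>0$ such that, for every non-zero real matrix $M$ and every vector $y$, a vector $\xi$ of independent uniform signs satisfies
\begin{equation}\label{eq:ball}
\bP\Bigl(\norm{M\xi-y}_2<\tfrac12\norm{M}_{\mathrm{HS}}\Bigr)\leq2\exp\Bigl(-\gamma\,\frac{\norm{M}_{\mathrm{HS}}^2}{\norm{M}^2}\Bigr).
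\end{equation}
Here $\norm{M}_{\mathrm{HS}}^2$ is the sum of the squares of the entries of $M$, and $\norm{M}$ is its operator norm.

\begin{lemma}[Scores with exponential imbalance]\label{lem:exp}
For all sufficiently large $s$, there is a score $\varphi$ with $\imb_s(\varphi)\geq2^s/(3840s^3)$.
\end{lemma}

\begin{proof}
Set
\[
k=2s,\qquad d=k^2+1,\qquad n=\floor[\bigg]{\frac{2^k}{100k}},\qquad m=kn,\qquad D=2kd.
\]
Note that $d$ is odd, $m$ is even and $2^k/200\leq m\leq2^k/100$. Choose tuples $I_1,\dots,I_m\in[n]^d$ and signs $\xi_1,\dots,\xi_m$ independently and uniformly at random, and define $\varphi$ by~\eqref{eq:phi}. The number of positions occupied by a given vertex is binomial with mean $kd=D/2$. By the Chernoff bound, the list fails to be $D$-sparse with probability at most $ne^{-kd/3}=o(1)$.

Call a partition $A_1,\dots,A_k$ \emph{fair} if each part has at least $n/(2k)$ vertices. We show that, with probability $1-o(1)$, every fair partition has an $s$-set $S$ with
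\begin{equation}\label{eq:goal}
\varphi(A_S)\geq\frac{\sqrt{m/2}}{8D}.
\end{equation}

Fix a fair partition. Let $\kappa(v)=i$ for $v\in A_i$, and let $w_i=\abs{A_i}/n\geq1/(2k)$. A uniformly random tuple $I$ satisfies $\bE\,\sigma^{\type(I)}=(\sum_iw_i\sigma_i)^d$ for every $\sigma\in\{\pm1\}^k$. Moreover $\abs{\sum_iw_i\sigma_i}\leq1-1/k$ unless $\sigma$ is one of the two constant vectors. By Fourier inversion, every $T\subseteq[k]$ satisfies
\[
\bP\bigl(\type(I)=T\bigr)=2^{-k}\sum_{\sigma\in\{\pm1\}^k}\sigma^T\Bigl(\sum_iw_i\sigma_i\Bigr)^d\leq2\cdot2^{-k}+(1-1/k)^d\leq3\cdot2^{-k}.
\]
So, conditionally on the earlier tuples, each tuple repeats an earlier type with probability at most $3m2^{-k}\leq0.03$. The probability that at least $m/2$ tuples do so is at most $2^m(0.03)^{m/2}\leq e^{-m}$.

Outside this event there is a set $J\subseteq[m]$ of size $m/2$, determined by the tuples, such that the tuples $(I_j)_{j\in J}$ have distinct types. Condition on all the tuples and on the signs $\xi_j$ with $j\notin J$. Identify each $s$-set $S\subseteq[k]$ with its sign vector $\sigma$. The number of these sets is $N=\binom{2s}s\geq2^k/\sqrt{2k}$. Let $M$ be the $N\times(m/2)$ matrix with entry $\sigma^{\type(I_j)}$ in row $\sigma$ and column $j\in J$. By Remark~\ref{rmk:type},
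\[
\bigl(4D\varphi(A_S)\bigr)_S=M\xi_J-y,
\]
where $\xi_J=(\xi_j)_{j\in J}$ and $y$ is now a fixed vector.

We have $\norm{M}_{\mathrm{HS}}^2=Nm/2$. As the types are distinct, $M$ is a submatrix of the $2^k\times2^k$ Hadamard matrix $(\sigma^T)_{\sigma,T}$, and so $\norm{M}^2\leq2^k$. Therefore
\[
\frac{\norm{M}_{\mathrm{HS}}^2}{\norm{M}^2}\geq\frac m{2\sqrt{2k}}\geq\frac{n\sqrt k}3.
\]
By~\eqref{eq:ball}, with probability at least $1-2e^{-\gamma n\sqrt k/3}$, one of the $N$ coordinates of $M\xi_J-y$ has absolute value at least $\frac12\sqrt{m/2}$. Replacing $S$ by its complement if necessary, we obtain~\eqref{eq:goal}. There are at most $k^n$ partitions, and
\[
k^n\bigl(e^{-kn}+2e^{-\gamma n\sqrt k/3}\bigr)=o(1).
\]
So we can fix a $D$-sparse list and signs for which every fair partition has an $s$-set satisfying~\eqref{eq:goal}. By Remark~\ref{rmk:score}, $\varphi$ is then a score. Since $\sqrt{m/2}\geq2^s/20$ and $D\leq24s^3$, the right-hand side of~\eqref{eq:goal} is at least $2^s/(3840s^3)$.

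It remains to consider a partition that is not fair. Its largest and smallest parts differ in size by at least $n/(2k)$, so the union $X$ of its $s$ largest parts satisfies $2\abs{X}-n\geq n/(2k)$. For large $s$, inequality~\eqref{eq:big} gives
\[
\varphi(X)\geq\frac14\Bigl(\frac n{2k}-\frac nd\Bigr)\geq\frac n{16k}\geq2^s.\qedhere
\]
\end{proof}

All that is left is to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a$ be the constant from Lemma~\ref{lem:sqrt} and set $\varepsilon=a^2/10$. Let $c$ be large and $s=c-1$, so that $c^2\leq4s^2$.

Suppose first that $s\leq t\leq s^2$, and put
\[
n=\ceil[\bigg]{\frac{4t^2}{a^2s}},\qquad r=\floor[\bigg]{\frac{2st}n}.
\]
Then $s\leq n\leq5t^2/(a^2s)\leq s^4$. By Lemma~\ref{lem:sqrt}, there is a score $\varphi$ on $n$ vertices with
\[
\imb_s(\varphi)\geq a\sqrt{ns}\geq2t\geq\frac{t+1}2+\frac{rn}{2s}.
\]
Lemma~\ref{lem:reduction}, applied with $t+1$ in place of $t$, gives
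\[
\chi(t,c)\geq\chi(t+1,c)\geq2s+r+1>2s+\frac{2st}n\geq2s+\frac{2a^2s^2}{5t}\geq2s+\frac{\varepsilon c^2}t.
\]
As $2s+r+1$ is an integer, the required bound follows.

Now suppose that $s^2<t\leq2^c/c^4$. In this range $\ceil{\varepsilon c^2/t}=1$, and $t/2\leq2^s/s^4\leq2^s/(3840s^3)$. Lemma~\ref{lem:exp} and Lemma~\ref{lem:reduction} with $r=0$ give $\chi(t,c)\geq2s+1$, as required.
\end{proof}

Taking $t=c$ gives $\chi(c,c)\geq2c-2+\varepsilon c$ for large $c$, which proves Theorem~\ref{thm:linear} with $\delta=\varepsilon/2$. The hypergraphs that witness this have only $O(c)$ vertices.

\section{The tightness of Theorem~\ref{thm:main}}\label{sec:upper}

We now check that random colourings match our constructions. Let $\mu_p$ be the distribution of a random subset of $[n]$ that contains each element independently with probability $p$. The following bound is usually derived by Frankl's random walk method~\cite{Frankl,FT}. We include a short inductive proof for completeness.

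\begin{lemma}\label{lem:measure}
Let $0<p<1/2$, $q=1-p$ and $\rho=p/q$, and let $t\geq0$ be an integer. If $\cA,\cB\subseteq2^{[n]}$ satisfy $\abs{A\cap B}\geq t$ for all $A\in\cA$ and $B\in\cB$, then $\mu_p(\cA)\mu_p(\cB)\leq\rho^{2t}$.
\end{lemma}

\begin{proof}
The statement is trivial if $t=0$. It is also trivial if $n=0$ and $t\geq1$, since one of the families is then empty. We use induction on $n$. Let $a_0$ and $a_1$ be the measures, on $[n-1]$, of $\{A\in\cA\colon n\notin A\}$ and $\{A\setminus\{n\}\colon n\in A\in\cA\}$. Define $b_0$ and $b_1$ similarly. By induction, $a_0b_0$, $a_0b_1$ and $a_1b_0$ are at most $\rho^{2t}$, and $a_1b_1\leq\rho^{2t-2}$.

Thus $u=a_1b_1/\rho^{2t-2}$ and $w=a_0b_0/\rho^{2t}$ lie in $[0,1]$, and $uw=(a_0b_1)(a_1b_0)/\rho^{4t-2}\leq\rho^2$. It follows that $u+w\leq1+uw\leq1+\rho^2$. Hence
\[
\mu_p(\cA)\mu_p(\cB)=(qa_0+pa_1)(qb_0+pb_1)\leq\rho^{2t}\bigl(q^2(u+w)+2pq\bigr)\leq\rho^{2t}(p+q)^2=\rho^{2t}.\qedhere
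\]
\end{proof}

\begin{theorem}\label{thm:upper}
For all $c\geq2$ and $t\geq2c-2$, we have $\chi(t,c)\leq2c-2+\ceil{9(c-1)^2/t}$.
\end{theorem}

\begin{proof}
Let $s=c-1$ and $r=\ceil{9s^2/t}$. Colour the vertices of a $t$-intersecting hypergraph independently and uniformly with $2s+r$ colours. The union of $s$ given colour classes has distribution $\mu_p$ with $p=s/(2s+r)$. Applying Lemma~\ref{lem:measure} to two copies of the family of sets that contain an edge, this union contains an edge with probability at most $(1+r/s)^{-t}$. So the probability that some edge receives at most $s$ colours is at most
\[
\binom{2s+r}s\Bigl(1+\frac rs\Bigr)^{-t}\leq(2e)^s\Bigl(1+\frac rs\Bigr)^{s-t}\leq\biggl(2e\Bigl(1+\frac{9s}t\Bigr)^{-t/(2s)}\biggr)^s.
\]
Since $t\geq2s$, Bernoulli's inequality gives $(1+9s/t)^{t/(2s)}\geq11/2>2e$. The probability is therefore less than $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
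By Theorems~\ref{thm:main} and~\ref{thm:upper},
\[
\ceil{\varepsilon c^2/t}\leq\chi(t,c)-(2c-2)\leq\ceil{9c^2/t}.
\]
Both bounds are $\Theta(\ceil{c^2/t})$, and both equal $1$ when $t\geq9c^2$.
\end{proof}

\section{Open problems}\label{sec:open}

Blais, Weinstein and Yoshida also posed a weaker form of Problem~\ref{prob:BWY}(b), which we have not settled.

\begin{problem}[\cite{BWY}]
Is $\lim_{t\to\infty}\chi(t,c)=2c-2$ for every $c>2$?
\end{problem}

By Theorem~\ref{thm:upper}, the limit is either $2c-2$ or $2c-1$. Theorem~\ref{thm:main} shows that, for large $c$, any proof of the first alternative must assume $t>2^c/c^4$. Up to a polynomial factor, this is also where our method stops. The proof of Lemma~\ref{lem:exp} needs most tuples to have distinct types, and there are only $4^s$ types. It would be interesting to know whether $\chi(t,c)$ really does drop to $2c-2$ at some $t=2^{c+O(\log c)}$.

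The constants in Theorems~\ref{thm:main} and~\ref{thm:upper} are far apart, and we have no replacement to offer for the values proposed in Problem~\ref{prob:BWY}.

\begin{problem}
Find asymptotic formulae for $\chi(c-1,c)$ and $\chi(c,c)$. Is there a constant $\lambda$ such that $\chi(t,c)=2c+(\lambda+o(1))c^2/t$ whenever $t/c\to\infty$ and $t/c^2\to0$?
\end{problem}

Finally, our hypergraphs are random and require $c$ to be very large, while Problem~\ref{prob:BWY}(a) has a positive answer for $c\leq3$.

\begin{problem}
What is the smallest $c$ for which $\chi(c-1,c)>2c-1$?
\end{problem}

\begin{thebibliography}{99}
\small

\bibitem{Alon}
N.~Alon. Note on $c$-strong colourings of intersecting hypergraphs, 2013. Cited here through~\cite{HIKT}; we have not been able to consult the note itself.

\bibitem{Barak}
B.~Barak, A.~Moitra, R.~O'Donnell, P.~Raghavendra, O.~Regev, D.~Steurer, L.~Trevisan, A.~Vijayaraghavan, D.~Witmer and J.~Wright. Beating the random assignment on constraint satisfaction problems of bounded degree. \emph{APPROX/RANDOM 2015}. arXiv:1505.03424.

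\bibitem{BWY}
E.~Blais, A.~Weinstein and Y.~Yoshida. Semi-strong colouring of intersecting hypergraphs. \emph{Combinatorics, Probability and Computing} 23 (2014), 1--7. arXiv:1203.2868.

\bibitem{BE}
P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem{CG}
L.~Colucci and A.~Gy\'arf\'as. Coloring 2-intersecting hypergraphs. \emph{Electronic Journal of Combinatorics} 20(3) (2013), P37.

\bibitem{DFKO}
I.~Dinur, E.~Friedgut, G.~Kindler and R.~O'Donnell. On the Fourier tails of bounded functions over the discrete cube. \emph{Israel Journal of Mathematics} 160 (2007), 389--412.

\bibitem{DF}
M.~Dupr\'e la Tour and K.~Fujii. Discrepancy and fair division for non-additive valuations. arXiv:2509.16802, 2025.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

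\bibitem{Frankl}
P.~Frankl. The shifting technique in extremal set theory. In \emph{Surveys in Combinatorics 1987}, Cambridge University Press, 81--110.

\bibitem{FT}
P.~Frankl and N.~Tokushige. \emph{Extremal Problems for Finite Sets}. American Mathematical Society, 2018.

\bibitem{HIKT}
K.~Hendrey, F.~Illingworth, N.~Kam\v{c}ev and J.~Tan. When $t$-intersecting hypergraphs admit bounded $c$-strong colourings. arXiv:2406.13402, 2024.

\bibitem{HMMS}
A.~Hollender, P.~Manurangsi, R.~Meka and W.~Suksompong. Discrepancy beyond additive functions with applications to fair division. arXiv:2509.09252, 2025.

\bibitem{LMOT}
R.~Lata{\l}a, P.~Mankiewicz, K.~Oleszkiewicz and N.~Tomczak-Jaegermann. Banach--Mazur distances and projections on random subgaussian polytopes. \emph{Discrete \& Computational Geometry} 38 (2007), 29--50.

\bibitem{OD}
R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

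\bibitem{RV}
M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electronic Communications in Probability} 18 (2013), no.~82. arXiv:1306.2872.

\end{thebibliography}

\end{document}
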